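# A short proof of the Huijben–Patel–Regts theorem on the low-temperature Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huijben, Patel and Regts gave fast sampling and counting algorithms for the low-temperature ferromagnetic Potts model on graphs whose cycle space has a sparse generating set. They treat two notions of sparsity with two different Markov chains. We show that both cases follow from a single estimate for a single chain. The proof is short and self-contained. It also gives a wider temperature range and running times that match or improve theirs.

## 1. Known results and what is new

Let $G=(V,E)$ be a multigraph with $n$ vertices and $m\ge2$ arbitrarily oriented edges. For a colouring $\sigma:V\to[q]$, let $M(\sigma)$ be its set of monochromatic edges. The Potts measure is
$$\mu(\sigma)=\frac{w^{|M(\sigma)|}}{Z},\qquad Z=\sum_\sigma w^{|M(\sigma)|}.$$
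Isolated vertices receive independent uniform colours, so we assume there are none. Thus $n\le 2m$.

To *$\delta$-sample* a distribution is to output a sample whose law is within total variation distance $\delta$ of it. To *$\varepsilon$-count* is to output $Z'$ such that $1-\varepsilon\le Z/Z'\le1+\varepsilon$ with probability at least $3/4$. Throughout, $\delta,\varepsilon\in(0,1)$. As in [HPR], arithmetic operations and random choices have unit cost.

An *even generating set* is a family $\mathcal C$ of nonempty even subgraphs $C\subseteq E$, each with an Eulerian orientation, whose signed indicator vectors $\chi_C\in\{0,\pm1\}^E$ generate the group of integer flows on $G$. It is part of the input.

The main results of [HPR], their Theorems 1 and 2, are as follows.

**Theorem A (Huijben–Patel–Regts).** *Fix an integer $q\ge2$, and consider graphs with an even generating set $\mathcal C$ of size $O(m)$.*

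*(i) Fix integers $d\ge2$ and $\iota\ge1$, and fix $w>\frac{(d+1)\iota}{2}q-(q-1)$. Suppose each member of $\mathcal C$ shares edges with at most $d$ others, and any two share at most $\iota$ edges. Then one can $\delta$-sample $\mu$ in time $O(m^2\log(m/\delta))$ and $\varepsilon$-count in time $O(n^2m^2\varepsilon^{-2}\log(nm/\varepsilon))$.*

*(ii) Fix integers $\ell\ge3$ and $s\ge2$, and fix $w>(q-1)(\ell s-1)$. Suppose each member of $\mathcal C$ has at most $\ell$ edges, and each edge lies in at most $s$ members. Then one can $\delta$-sample $\mu$ in time $O(m\log(m/\delta))$ and $\varepsilon$-count in time $O(n^2m\varepsilon^{-2}\log(nm/\varepsilon))$.*

I know of no proof of Theorem A other than the original. Earlier, Barvinok and Regts [BR] gave a deterministic counting algorithm for $w\ge e^{0.8}(q-1)\ell\sqrt s$. This range is better for large $s$, but the exponent of the running time grows with $\ell$ and $s$. Blanca and Gheissari [BG] give fast low-temperature samplers under different hypotheses, which include bounded degree. Neither result implies Theorem A.

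We prove the following.

**Theorem 1.** *Fix integers $q\ge2$ and $K\ge1$, and fix $w>1+\frac q2(K-1)$. Suppose $G$ is given with an even generating set $\mathcal C$ such that*
$$\sum_{D\in\mathcal C,\ D\ne C}|C\cap D|\le K\qquad\text{for all }C\in\mathcal C.\tag{1}$$
*Then one can*

*(a) $\delta$-sample $\mu$ in time $O(m\log(m/\delta))$;*

*(b) $\varepsilon$-count in time $O(nm\varepsilon^{-2}\log(m/\varepsilon))$.*

**Theorem 1 implies Theorem A.** In case (i), condition (1) holds with $K=d\iota$, and
$$\tfrac{(d+1)\iota}{2}q-(q-1)=1+\tfrac q2(K+\iota-2)\ \ge\ 1+\tfrac q2(K-1).$$
In case (ii), each edge of $C$ lies in at most $s-1$ other members. So (1) holds with $K=\ell(s-1)$, and
$$(q-1)(\ell s-1)\ \ge\ \tfrac q2(K+\ell-1)\ >\ 1+\tfrac q2(K-1).\qquad\square$$

### What is simpler

We keep the idea of [HPR] of sampling flows by heat-bath moves along generators. The analysis changes in three ways.

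1. **One chain suffices.** For part (ii), [HPR] introduce a second chain on pairs (flow, edge set), construct two couplings for it, and tune a parameter to balance them. We compare updates one edge at a time. This leads to condition (1), which covers both parts, so the second chain is not needed.
2. **The key estimate takes one line.** For part (i), [HPR] use path coupling and an extremal lemma on integer sequences, proved by an iterated exchange argument. We use inequalities (2) and (3) below instead.
3. **Counting does not change the graph.** We vary the weights on a spanning forest and compute one second moment exactly. No deletion–contraction or contraction of generating sets is needed.

The tools themselves are known. Treating the coefficients of a flow as spins is the classical duality of Kramers–Wannier and Wegner [W]. The sweep argument is Dobrushin's [D]; see [DGJ], and see [M] for a recent use of his condition in $\mathbb Z_2$ gauge theory. Inequality (2) is the sharp comparison of total variation with Hilbert's projective metric [CF]. The passage from flows to colourings comes from [ES], [GJ] and [HPR]. Bounding the variance of a whole annealing product at once appears in [FGYZ] and [GLYYZ].

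We prove everything we need from these sources. We take for granted only Chebyshev's inequality and the usual descriptions of total variation distance,
$$\|P-Q\|=\max_A\big(P(A)-Q(A)\big)=\min_{X\sim P,\ Y\sim Q}\Pr(X\ne Y).$$

## 2. Setup

Put
$$x=\frac{w-1}{w+q-1}\in(0,1),\qquad \theta=\frac{1-x}{1+x}=\frac{q}{2w+q-2}.$$
Then $w=1+\frac{qx}{1-x}$, and the hypothesis on $w$ says exactly that $K\theta<1$.

From now on, a *flow* is a map $f:E\to\mathbb Z_q$ whose inflow equals its outflow at every vertex. Its support is $\operatorname{supp}f=\{e:f(e)\ne0\}$. We use three standard facts.

**(F1)** *If $T$ is a maximal forest in $G$, then every map $E\setminus T\to\mathbb Z_q$ extends uniquely to a flow.* The corresponding combination of fundamental cycles is an extension. The difference of two extensions is a flow supported in $T$. It is zero, because a nonempty support would have a leaf.

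**(F2)** *Exactly $q^{|F|-n+c(F)}$ flows are supported in $F\subseteq E$, where $c(F)$ is the number of components of $(V,F)$.* Apply (F1) to $(V,F)$.

**(F3)** *Every flow is a $\mathbb Z_q$-combination of the $\chi_C$.* By the proof of (F1), it is a combination of fundamental cycles, and each of these is an integer combination of the $\chi_C$.

## 3. Sampling flows

Let weights $x_e\in[x,1]$ be given for $e\in E$, and define a distribution on flows by
$$\nu(f)\ \propto\prod_{e\in\operatorname{supp}f}x_e .$$
The updates of our chain will have the following form. For $C\subseteq E$ and $u\in\mathbb Z_q^C$, let $P_u$ be the distribution on $\mathbb Z_q$ with
$$P_u(t)\ \propto\prod_{e\in C:\ u_e\ne t}x_e .$$

**Lemma 2.** *For all $u,v\in\mathbb Z_q^C$ we have $\|P_u-P_v\|\le\theta\,|\{e\in C:u_e\ne v_e\}|$.*

*Proof.* By the triangle inequality, we may assume that $u$ and $v$ differ on exactly one edge. Then the unnormalised weights of each $t$ under $P_u$ and $P_v$ differ by a factor in $[x,1/x]$. Hence the odds of an event differ by a factor of at most $x^{-2}$.

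Let $\Delta=\|P_u-P_v\|$, and assume $\Delta>0$. Choose an event $A$ such that $p=P_u(A)$ and $p'=P_v(A)$ satisfy $p-p'=\Delta$. Both distributions have full support, so $0<p'<p<1$. The numbers $p'$ and $1-p$ have sum $1-\Delta$, so their product is at most $(1-\Delta)^2/4$. Therefore
$$\frac1{x^2}\ \ge\ \frac{p(1-p')}{p'(1-p)}\ =\ 1+\frac{\Delta}{p'(1-p)}\ \ge\ 1+\frac{4\Delta}{(1-\Delta)^2}\ =\ \Big(\frac{1+\Delta}{1-\Delta}\Big)^2.\tag{2}$$
This rearranges to $\Delta\le\theta$. $\square$

**Proposition 3.** *One can $\delta$-sample $\nu$ in time $O(m\log(m/\delta))$. The implied constant depends only on $q$, $K$ and $w$.*

*Proof.* For $a\in\mathbb Z_q^{\mathcal C}$, put $f_a=\sum_Ca_C\chi_C$, and let $\pi(a)\propto\nu(f_a)$. By (F3), the homomorphism $a\mapsto f_a$ maps onto the group of flows. So all flows have equally many preimages, and $a\sim\pi$ implies $f_a\sim\nu$. It therefore suffices to $\delta$-sample $\pi$.

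*The chain.* To *update* $C$ is to resample $a_C$ from its conditional law under $\pi$, given the other coordinates. This preserves $\pi$. The coordinate $a_C$ affects $f_a$ only on the edges $e\in C$. For such an edge, $f_a(e)=0$ exactly when $a_C$ equals
$$u_e(a):=-\chi_C(e)\sum_{D\ne C:\ e\in D}a_D\chi_D(e).$$
Hence the conditional law of $a_C$ is $P_{u(a)}$. A *sweep* updates each $C\in\mathcal C$ once, in a fixed order. The algorithm starts at $a=0$ and performs $k$ sweeps.

*Convergence.* Run a second copy $b$ started from $\pi$, so that $b\sim\pi$ at all times. Couple each pair of updates optimally, given the current states. Write $\rho_D=\Pr(a_D\ne b_D)$. An update of $C$ changes only $\rho_C$. By Lemma 2, a union bound and (1), its new value is at most
$$\theta\sum_{e\in C}\Pr\big(u_e(a)\ne u_e(b)\big)\ \le\ \theta\sum_{D\ne C}|C\cap D|\,\rho_D\ \le\ K\theta\max_D\rho_D.\tag{3}$$
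Since $K\theta<1$, the maximum never increases. So at the end of a sweep, every $\rho_C$ is at most $K\theta$ times the maximum at its start. After $k$ sweeps,
$$\Pr(a\ne b)\le|\mathcal C|\,(K\theta)^k.$$

*Cost.* By (1), each edge lies in at most $K+1$ members of $\mathcal C$, so $|\mathcal C|\le\sum_C|C|\le(K+1)m$. Thus $k=O(\log(m/\delta))$ sweeps suffice. An update of $C$ takes time $O(|C|)$, so a sweep takes time $O(m)$. $\square$

## 4. Proof of Theorem 1(a)

Take $x_e=x$ for all $e$, and let $\Phi=\sum_fx^{|\operatorname{supp}f|}$, summed over all flows. Consider the following procedure.

1. Draw $f\sim\nu$.
2. Form $F$ by adding to $\operatorname{supp}f$ each other edge independently with probability $x$.
3. Give each component of $(V,F)$ an independent uniform colour, obtaining $\sigma$.

Each pair $(f,F)$ with $\operatorname{supp}f\subseteq F$ has probability $x^{|F|}(1-x)^{m-|F|}/\Phi$. Given $F$, a colouring $\sigma$ has probability $q^{-c(F)}$ if $F\subseteq M(\sigma)$, and probability $0$ otherwise. By (F2) and the binomial theorem,
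$$\Pr(\sigma)=\sum_{F\subseteq M(\sigma)}q^{|F|-n+c(F)}\cdot\frac{x^{|F|}(1-x)^{m-|F|}}{\Phi}\cdot q^{-c(F)}=\frac{(1-x)^m}{q^n\,\Phi}\;w^{|M(\sigma)|}.$$
Hence $\sigma\sim\mu$, and summing over $\sigma$ gives
$$Z=q^n(1-x)^{-m}\,\Phi.\tag{4}$$

Now use Proposition 3 for step 1. This changes the law of $\sigma$ by at most $\delta$ in total variation. Steps 2 and 3 take time $O(m)$. $\square$

## 5. Proof of Theorem 1(b)

By (4), it suffices to estimate $\Phi$. Fix a maximal forest $T$ and put $y=x^{1/n}$. For $j\ge0$, give the edges of $T$ weight $y^j$ and all other edges weight $x$. Let $\nu_j$ be the resulting distribution on flows, and let $\Phi_j$ be its normalising constant. Then $\Phi_n=\Phi$, while (F1) gives
$$\Phi_0=\big(1+(q-1)x\big)^{m-|T|}.$$

Let $g(f)=y^{|T\cap\operatorname{supp}f|}$, which lies in $[x,1]$ because $|T|<n$. Increasing $j$ by one multiplies the weight of $f$ by $g(f)$. Hence
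$$\mathbb E_{\nu_j}[g]=\frac{\Phi_{j+1}}{\Phi_j}\in[x,1],\qquad \mathbb E_{\nu_j}[g^2]=\frac{\Phi_{j+2}}{\Phi_j}.$$
Draw $f_j\sim\nu_j$ independently for $0\le j<n$, and put $W=\Phi_0\prod_{j=0}^{n-1}g(f_j)$. Both moments telescope:
$$\mathbb E[W]=\Phi,\qquad \frac{\mathbb E[W^2]}{\Phi^2}=\frac{\Phi_0}{\Phi_1}\cdot\frac{\Phi_{n+1}}{\Phi_n}\le\frac1x .$$

Let $\overline W$ be the mean of $N=\lceil32/(x\varepsilon^2)\rceil$ independent copies of $W$, and output $Z'=q^n(1-x)^{-m}\,\overline W$. By Chebyshev's inequality, $|Z'/Z-1|\le\varepsilon/2$ with probability at least $7/8$. In that case $1-\varepsilon\le Z/Z'\le1+\varepsilon$.

For $j<n$ all edge weights lie in $[x,1]$, so we can draw the $nN$ flows using Proposition 3 with $\delta=1/(8nN)$. Compared with exact samples, this adds at most $1/8$ to the failure probability. The total time is
$$O\big(nN\cdot m\log(mnN)\big)=O\big(nm\varepsilon^{-2}\log(m/\varepsilon)\big).\qquad\square$$

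## 6. Remarks

**The flow chain of [HPR].** Suppose that each step updates a uniformly random one of the $r=|\mathcal C|$ generators, with all $x_e=x$. Then $f_a$ follows exactly the flow chain of [HPR]. By (3), each step multiplies $\max_D\rho_D$ by at most $1-(1-K\theta)/r$, from any starting state. So that chain has $\delta$-mixing time at most
$$\Big\lceil\frac{r}{1-K\theta}\log\frac r\delta\Big\rceil .$$
In particular, it mixes rapidly in both cases of Theorem A. In case (i), put $K=d\iota$ and $\xi=x-1+\frac2{(d+1)\iota}>0$. Then
$$1-K\theta=\frac{2-(K+1)(1-x)}{1+x}\ge\frac{d\iota\,\xi}{2},$$
so, up to rounding, our bound is at most half of their bound $\frac{4r}{d\iota\xi}\log(r/\delta)$. We make no claim about their second chain.

**The $n$-th root.** Section 5 does not need $y$ exactly. Bisection finds $y\le1$ with $x^{1/n}\le y\le e^{\varepsilon/n^2}x^{1/n}$ in $O(n\log(2n/\varepsilon))$ arithmetic operations. The argument then estimates $\Phi_n$, which satisfies $\Phi\le\Phi_n\le e^{\varepsilon}\Phi$. Rescaling $\varepsilon$ by a constant absorbs this error.
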